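\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\i{\mathrm{i}}
\def\A{\mathscr{A}}
\def\sL{\mathscr{L}}
\def\sF{\mathscr{F}}
\def\sI{\mathscr{I}}
\def\tO{\widetilde{\mathscr{O}}}
\def\hn{\widehat{\nabla}}
\def\dR{\mathsf{dR}}
\def\Be{\mathsf{Be}}
\def\DR{\mathrm{DR}}
\def\Hom{\mathrm{Hom}}
\def\supp{\operatorname{supp}}
\def\re{\operatorname{Re}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title[A RH correspondence for arbitrary periods]{A Riemann--Hilbert correspondence for arbitrary period groups and formal types}
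\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shamoto's Riemann--Hilbert correspondence for closed $1$-forms requires a discrete group of periods and an unramified exponential formal type. We extend it to every subgroup of $\C$ and to every formal type.

We also prove that the sectorial data in the de Rham category are redundant: the Stokes structure, its morphisms and its subobjects are determined by the underlying vector space and its formal connection.
\end{abstract}
\maketitle

\section{Introduction}
In this paper, we remove the restrictions on periods and on formal types from the Riemann--Hilbert correspondence of Shamoto \cite[Theorem 1.1]{Sh}, and we make its de Rham side intrinsic. That correspondence is recalled in \S\ref{I1}. Our coefficients and our result are described in \S\ref{I2} and \S\ref{I3}, and the method in \S\ref{I4}.

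\subsection{Background}\label{I1}
Let $\alpha$ be a closed algebraic $1$-form on a smooth complex variety. If $\alpha$ is exact, the cohomology of $zd+\alpha$ has a meromorphic connection in $z$, and the Deligne--Malgrange correspondence \cite{DMR,Mal} attaches a Stokes-filtered local system to it. Otherwise the connection is in general only formal, and the Stokes matrices involve the functions $e^{c/z}$, where $c$ is a period of $\alpha$. Kontsevich and Soibelman studied this situation through wall-crossing structures and suggested an interpretation of Deligne--Malgrange type \cite[\S4.7]{KS}.

Shamoto \cite{Sh} gave such an interpretation. For a homomorphism $\mu\colon L\to\C$ from a lattice and a finite set $C\subset\C$, he constructed a sheaf of rings $\A_\mu$ on the circle and an equivalence $\dR_{C,\mu}\simeq\Be_{C,\mu}$, whose target consists of filtered $\A_\mu$-modules. His theorem has three limitations.
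\begin{itemize}
\item It assumes the support property $|\mu(\gamma)|\geq R\|\gamma\|$ on all of $L$. Thus $\mu(L)$ is discrete and of rank at most two. The periods of a very general logarithmic $1$-form with $p\geq2$ poles on a curve of genus $g$ have rank $2g+p-1$.
\item Only exponential factors of the form $c/z$ are allowed.
\item A de Rham object includes a covering of the circle and a family of sectorial isomorphisms, and morphisms are required to respect them.
\end{itemize}

\subsection{The coefficient sheaf}\label{I2}
Let $\Lambda\subset\C$ be any subgroup. It may be dense, and it need not be finitely generated. We use the sheaf $\A_\Lambda$ of convergent Dirichlet series
\[
\sum_{c\in\Lambda}a_ce^{c/z}
\]
whose exponents tend to infinity in a cone where $e^{c/z}$ decays. Discreteness is thus imposed on the support of each series, and nothing is imposed on $\Lambda$. Under the support property, $\A_{\mu(L)}=\A_\mu$.

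\subsection{The correspondence}\label{I3}
Put $K=\C(\!\{z\}\!)$ and $\widehat K=\C(\!(z)\!)$. By a \emph{pair} $(E,\hn)$ we mean a finite dimensional $K$-vector space $E$ with a connection $\hn$ on $\widehat E=E\otimes_K\widehat K$. The connection may diverge, and it may have any slopes and any ramification. A \emph{$\Lambda$-structure} on a pair is an $\A_\Lambda$-module of sectorial sections of $E$ which is locally generated by an asymptotic lift of a formal fundamental solution.

Let $\dR_\Lambda$ be the category of those pairs which admit a $\Lambda$-structure. Its morphisms are the $K$-linear maps that are formally horizontal up to shifts of the exponential factors by $\Lambda/z$ (Definition \ref{defdR}). Let $\Be_\Lambda$ be the category of Stokes-filtered $\A_\Lambda$-modules, indexed by all Puiseux polar parts.

\begin{theorem}[Theorem \ref{main}]
For every subgroup $\Lambda\subset\C$, the following hold.
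\begin{enumerate}
\item A pair has at most one $\Lambda$-structure.
\item Taking the $\Lambda$-structure is an equivalence of abelian categories
\[\DR^\Lambda\colon\dR_\Lambda\longrightarrow\Be_\Lambda,\]
compatible with tensor products and duals.
\item Subpairs and quotient pairs of objects of $\dR_\Lambda$ belong to $\dR_\Lambda$.
\end{enumerate}
\end{theorem}

For $\Lambda=0$ this is the Deligne--Malgrange correspondence for all germs of meromorphic connections. For discrete $\Lambda$ and factors $c/z$, part (2) gives Shamoto's theorem (Remark \ref{compare}). Even in that case the statement is stronger, since no compatibility with sectorial data is assumed of a morphism or a subobject.

\subsection{Main idea of the proof}\label{I4}
As in \cite{Sh}, essential surjectivity comes from the Malgrange--Sibuya theorem. Full faithfulness is obtained in \cite{Sh} from splittings over half-circles, which are specific to slope one. We deduce it, together with (1) and (3), from a rigidity statement (Theorem \ref{rigid}): a line in $E$ that is approximated to infinite order by a $\Lambda$-structure in every direction is generated by it.

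The proof measures the best approximation by a Phragm\'en--Lindel\"of indicator of order $k$. We show that this indicator is trigonometrically convex. As it is negative on the whole circle, it equals $-\infty$, and we can pass to the next value of $k$. Two estimates are needed. For $k=1$, we have to show that a formal Dirichlet expansion converges. For $k>1$, we have to show that certain functions of order $k$ are of exponential type.

\subsection{Related work and further directions}
The use of a filtered ring of exponentials as coefficients is due to Shamoto \cite{Sh,Shmild}. Series supported in cones, and bundles glued by them, appear in \cite{KSan,KS}. For $\Lambda=2\pi\i\Z$ and slopes at most one, the Betti category is also described by mild difference modules \cite{Shmild}. That description uses a translation fixing all the coefficients, which does not exist for general $\Lambda$. Our induction on $k$ follows the pattern of uniqueness proofs in multisummability \cite{MR}. Phragm\'en--Lindel\"of principles for cochains go back to Ilyashenko \cite{Il}; see also \cite{PY}.

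We do not treat the factors $z^{-1}\log z$ of wild difference modules \cite{Shwild}. Nor do we discuss the geometric comparison theorem \cite[Theorem 1.2]{Sh}.

\subsection{Contents of the paper}
Classical facts are collected in \S\ref{S2}, and the main theorem is formulated in \S\ref{S3}. Rigidity is proved in \S\ref{S4}. The main theorem is deduced in \S\ref{S5}, and \S\ref{S6} gives an example with non-discrete periods.

\section{Preliminary}\label{S2}
This section sets up notation and states the classical results that we use.

\subsection{Sheaves on a circle}
We write $s=1/z=re^{\i\theta}$ and regard $S^1=\R/2\pi\Z$ as the circle of directions at $s=\infty$. An arc is a connected proper open subset of $S^1$. All estimates are meant for large $r$. For $c\in\C$, put $\pr c\theta=\re(ce^{\i\theta})$.

Let $\tO$ be the sheaf on $S^1$ of germs at $s=\infty$ of holomorphic functions on sectors. It has subsheaves $\A^{<0}\subset\A\subset\A^{\leqslant0}$. They consist, respectively, of the \emph{flat} functions (those which are $O(r^{-m})$ for all $m$), the functions with an asymptotic expansion in $\widehat K$, and the \emph{moderate} functions (those which are $O(r^m)$ for some $m$). These conditions are locally uniform in $\theta$. We have $H^0(S^1,\A^{\leqslant0})=K$ and $H^0(S^1,\A^{<0})=0$.

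Let $\sI\subset\tO$ be the local system of finite sums $q=\sum_{k\in\Q_{>0}}c_ks^k$. If the leading term of $q$ is $c_ks^k$, put $\deg q=k$, and write $q<_\theta0$ when $\re(c_ke^{\i k\theta})<0$. Put $\deg0=0$. The germ of $e^q$ at $\theta$ is flat if and only if $q<_\theta0$. It is moderate if and only if $q<_\theta0$ or $q=0$.

\subsection{Indicators}
Let $k>0$ and let $I$ be an arc. A section $f\in\tO(I)$ has \emph{growth $k$} if locally $|f|\leq e^{Cr^k}$ for some $C$. It is \emph{$k$-small} if locally $|f|\leq e^{-\varepsilon r^k}$ for some $\varepsilon>0$. For $f$ of growth $k$, put
\[
h_k(f)(\theta)=\limsup_{r\to\infty}r^{-k}\log|f(re^{\i\theta})|.
\]
For a section of $E\otimes_K\tO$ we take the maximum over the coordinates. Any basis of $E\otimes\A^{\leqslant0}$ gives the same result.

A function $h\colon I\to[-\infty,\infty)$ is \emph{$k$-convex} if
\[
h(\theta)\sin k(\theta_2-\theta_1)\leq h(\theta_1)\sin k(\theta_2-\theta)+h(\theta_2)\sin k(\theta-\theta_1)
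\]
whenever $\theta_1<\theta<\theta_2<\theta_1+\pi/k$ and $\theta_1,\theta_2\in I$. This condition is preserved by finite maxima, by infima of downward directed families, and by adding $\re(ce^{\i k\theta})$. We use the following facts \cite[Chapter I]{Lev}.
\begin{itemize}
\item A $k$-convex function is identically $-\infty$, or finite and continuous.
\item If $f$ has growth $k$, then $h_k(f)$ is $k$-convex.
\item If $h_k(f)<\chi$ on a compact set, with $\chi$ real and continuous, then $\log|f|\leq\chi(\theta)r^k$ uniformly on that set for large $r$.
\end{itemize}
In particular $f$ is $k$-small if and only if $h_k(f)<0$, and Cauchy's estimate gives $h_k(\partial_sf)\leq h_k(f)$.

\begin{lemma}\label{nomax}
A $k$-convex function has no finite negative local maximum. A negative, locally $k$-convex function on $S^1$ is identically $-\infty$.
\end{lemma}
\begin{proof}
At a finite local maximum, $2h(\theta)\geq h(\theta-\delta)+h(\theta+\delta)\geq2h(\theta)\cos k\delta$ for small $\delta$, so $h(\theta)\geq0$. The second claim follows by compactness.
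\end{proof}

\subsection{Three classical theorems}
We refer to \cite{Lod,Mal,Sab} for the following results. A connection $(E^0,\nabla^0)$ over $K$ is \emph{elementary} if, after a ramification, it is a direct sum of exponential twists of regular singular connections. Its sheaf $\sF\subset E^0\otimes\tO$ of horizontal sections is an $\sI$-graded local system. If $(y^0_a)$ is a local homogeneous basis of $\sF$ and $y^0_a$ has grade $q_a$, then $(e^{-q_a}y^0_a)$ is a basis of $E^0\otimes\A^{\leqslant0}$. We call the $q_a$ the \emph{exponential factors}.

\begin{theorem}[Formal classification]\label{HLT}
Completion is an equivalence from elementary connections to connections over $\widehat K$. The functor $E^0\mapsto\sF$ is an equivalence from elementary connections to $\sI$-graded local systems of finite rank.
\end{theorem}

\begin{theorem}[Malgrange--Sibuya]\label{MS}
Let $(G_{jl})$ be a cocycle of matrices on a covering of $S^1$, with $G_{jl}-1$ flat. After a refinement, $G_{jl}=F_j^{-1}F_l$ for matrices $F_j\in\mathrm{GL}_n(\A)$ with a common expansion.
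\end{theorem}

\begin{theorem}[Ramis--Sibuya]\label{RS}
Let $(\phi_j)$ be moderate functions on a finite covering of $S^1$ by arcs, with $k$-small differences. Then they have a common Gevrey asymptotic expansion of order $1/k$. If they are flat, they are $k$-small.
\end{theorem}

\section{Riemann--Hilbert correspondence}\label{S3}
From now on, $\Lambda$ is an arbitrary subgroup of $\C$.

\subsection{A sheaf of Dirichlet series}
For a formal series $\alpha=\sum a_ce^{cs}$, the elements of $\supp\alpha=\{c\mid a_c\neq0\}$ are called its \emph{exponents}.

\begin{definition}
For an arc $I$, let $\A_\Lambda(I)$ be the set of series with exponents in $\Lambda$ such that
\begin{enumerate}
\item[(D1)] for all $\theta\in I$ and $R\in\R$, only finitely many exponents have $\pr c\theta\geq-R$;
\item[(D2)] $\sum|a_c|e^{-M|c|}<\infty$ for some $M>0$.
\end{enumerate}
\end{definition}
Note that (D2) does not involve $I$.

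\begin{lemma}\label{dir}
Summation embeds $\A_\Lambda$ in $\tO$ as a sheaf of rings of functions of growth $1$. Let $\alpha\in\A_{\Lambda,\theta}$ and $q\in\sI_\theta$.
\begin{enumerate}
\item The germ $e^q\alpha$ is moderate, flat, of growth $k$, or $k$-small if and only if every $e^{q+cs}$ with $c\in\supp\alpha$ has the same property. If it has growth $k$, then $h_k(e^q\alpha)(\theta)=\max_ch_k(e^{q+cs})(\theta)$.
\item If $\alpha$ is moderate and not flat, it has a nonzero constant term and a moderate inverse in $\A_{\Lambda,\theta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply (D1) at $\theta\pm\delta$ for a small $\delta$. For some $\varepsilon>0$, all but finitely many exponents satisfy $\pr c{\theta'}\leq-\varepsilon|c|$ for $|\theta'-\theta|\leq\delta/2$. Also, a bounded set contains finitely many exponents. By (D2), the series converges on a sector around $\theta$, and for any $R$ it is $O(e^{-Rr})$ there after finitely many terms are removed.

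Suppose that the series is not zero. It follows that
\[|\alpha|\leq C\max_{c\in\Sigma}|e^{cs}|\]
on the sector, for some finite $\Sigma\subset\supp\alpha$. On all but countably many rays of the sector, the numbers $\pr c{\theta'}$ are distinct. On such a ray $\alpha$ is asymptotic to its largest term, so $e^{cs}=O(\alpha)$ for every exponent $c$. Thus summation is injective. For $p\in\sI_\theta$, each of the four properties of $e^p$ depends only on the leading term of $p$, and can be tested on a dense set of rays near $\theta$. The two bounds and the continuity of indicators therefore give (1).

Condition (D1) is preserved by products. Given (D1), condition (D2) says that the submultiplicative norm $\sum|a_c|e^{M\pr c\theta}$ is finite for large $M$. Hence $\A_\Lambda$ is a sheaf of rings. In (2), part (1) gives $\alpha=a_0(1-\beta)$ with $a_0\neq0$ and $\beta$ flat. The exponents of $\beta$ satisfy $\pr c{\theta'}\leq-\delta'$ near $\theta$ for some $\delta'>0$, and the norm of $\beta$ tends to $0$ as $M\to\infty$. So $\sum_m\beta^m$ satisfies (D1) and (D2).
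\end{proof}

\begin{remark}
Let $\mu\colon L\to\Lambda$ be any homomorphism from a lattice. A series $\sum a_\gamma e^{\mu(\gamma)s}$ with exponentially bounded coefficients, supported where $\pr{\mu(\gamma)}\theta\leq-\varepsilon\|\gamma\|$, belongs to $\A_{\Lambda,\theta}$. Some discreteness of supports is necessary. If $\Lambda$ is dense, there are nontrivial series with bounded exponents and $\sum|a_c|<\infty$ whose sum is identically zero \cite{BSZ}.
\end{remark}

\subsection{De Rham category}
Let $(E,\hn)$ be a pair. Choose an elementary connection $E^0$ and a horizontal isomorphism $\widehat F\colon\widehat E^0\to\widehat E$. A \emph{lift} is a local isomorphism $F\colon E^0\otimes\A\to E\otimes\A$ with expansion $\widehat F$.

\begin{definition}
A \emph{$\Lambda$-structure} on $(E,\hn)$ is a subsheaf $\sL\subset E\otimes\tO$ which, near each point, equals $\A_\Lambda\cdot F(\sF)$ for some lift $F$.
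\end{definition}

By Theorem \ref{HLT}, this notion is independent of $(E^0,\widehat F)$. Let $\widehat E^\Lambda\subset\widehat E$ be the sum of the eigenspaces of the $\C$-linear operator $\hn_{\partial_s}$ with eigenvalues in $\Lambda$.

\begin{definition}\label{defdR}
The objects of $\dR_\Lambda$ are the pairs which admit a $\Lambda$-structure. The morphisms are given by
\[\Hom_{\dR}(E,E')=\Hom_K(E,E')\cap\Hom_{\widehat K}(\widehat E,\widehat E')^\Lambda .\]
\end{definition}

Fix a set $T$ of representatives of $\C/\Lambda$. Call a pair \emph{normalized} if the coefficient of $s$ in each of its exponential factors lies in $T$. An eigenvalue $c$ can occur in $\Hom(\widehat E,\widehat E')$ only if $q'-q+cs=0$ for some factors $q$ of $E$ and $q'$ of $E'$. Hence a morphism between normalized objects is just a $K$-linear map that commutes with $\hn$.

\subsection{Betti category}
\begin{definition}
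An object of $\Be_\Lambda$ is an $\A_\Lambda$-module $\sL$ with subsheaves $\sL_{\leqslant q}$, indexed by the local sections $q$ of $\sI$ and compatible with restriction, subject to the following condition. Locally there are a finite basis $(y_a)$ of $\sL$ and sections $q_a$ of $\sI$ such that, for all $q$,
\begin{equation}\label{split}
\sL_{\leqslant q}=\Big\{\sum_a\alpha_ay_a\ \Big|\ e^{q_a-q}\alpha_a\text{ is moderate for all }a\Big\}.
\end{equation}
Morphisms are the $\A_\Lambda$-linear maps preserving all the $\sL_{\leqslant q}$.
\end{definition}

\subsection{De Rham functor}
Let $\sL\subset E\otimes\tO$ be an $\A_\Lambda$-submodule. A local basis $(y_a)$ of $\sL$ is \emph{adapted, with factors $q_a\in\sI$}, if $(e^{-q_a}y_a)$ is a basis of $E\otimes\A^{\leqslant0}$. We call $\sL$ \emph{adapted} if it has such a basis near every point. Then
\[\sL_{\leqslant q}=\sL\cap e^q(E\otimes\A^{\leqslant0})\]
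satisfies \eqref{split}. A $\Lambda$-structure is adapted, with $y_a=F(y^0_a)$, and so is an object of $\Be_\Lambda$.

\begin{theorem}\label{main}
Let $\Lambda$ be a subgroup of $\C$.
\begin{enumerate}
\item Every object $(E,\hn)$ of $\dR_\Lambda$ has exactly one $\Lambda$-structure $\DR^\Lambda(E,\hn)$.
\item This defines an equivalence of abelian categories $\DR^\Lambda\colon\dR_\Lambda\to\Be_\Lambda$, compatible with tensor products and duals.
\item Let $(E,\hn)\in\dR_\Lambda$, and let $E'\subset E$ be a $K$-subspace such that $\widehat E'$ is stable under $\hn$. Then $E'$ and $E/E'$ are objects of $\dR_\Lambda$.
\end{enumerate}
\end{theorem}

The proof occupies \S\ref{S4} and \S\ref{S5}.

\begin{remark}
If $\Lambda=0$, then $\A_\Lambda=\C$. The local connections $F\nabla^0F^{-1}$ of a $0$-structure glue, so $\hn$ converges. Conversely, a convergent connection has a $0$-structure by the Hukuhara--Turrittin theorem. Thus $\dR_0$ is the category of all connections over $K$.
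\end{remark}

\begin{remark}\label{compare}
Let $(C,\mu)$ be as in \cite[\S3]{Sh}. Put $\Lambda=\mu(L)$ and choose $T\supset-C$. Since $\|\gamma\|$ and $|\mu(\gamma)|$ are comparable, $\A_\Lambda=\A_\mu$. The category $\Be_{C,\mu}$ consists of the objects of $\Be_\Lambda$ whose factors can be taken in $-Cs$. For an object of $\dR_{C,\mu}$, the inverses of its sectorial isomorphisms $\Xi_k$ are lifts defining a $\Lambda$-structure. Conversely, for a $\Lambda$-structure with factors in $-Cs$, the lifts have $1$-small differences by Lemma \ref{dir}. They are Gevrey by Theorem \ref{RS}, and give an object of $\dR_{C,\mu}$.

For morphisms, the condition $\Theta\circ f\circ\Xi^{-1}=f^0$ of \cite[\S3.2]{Sh} has to be read modulo flat terms with coefficients in $\A_\mu$. Indeed, take $\Lambda=\Z$, $E=E^0=K$ and all $\Xi_k=1$. Replacing one $\Xi_k$ by $1+e^{-s}$, on a small arc about $\theta=0$, leaves the Betti object unchanged, but no nonzero $(f,f^0)$ between the two satisfies the exact equality. With this reading, Theorem \ref{main} contains \cite[Theorem 1.1]{Sh}. It shows moreover that equality of the formal expansions is enough.
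\end{remark}

\section{A rigidity theorem}\label{S4}
Let $\sL\subset E\otimes\tO$ be adapted, and let $v\in E\setminus\{0\}$. A local section $y$ of $\sL$ \emph{approximates} $v$ if $y-uv$ is flat for some unit $u$ of $\A^{\leqslant0}$.

\begin{theorem}\label{rigid}
Suppose that every stalk of $\sL$ contains an approximation of $v$. Then for every $\theta$ there is a unit $u$ of $\A^{\leqslant0}_\theta$ such that $uv\in\sL_\theta$.
\end{theorem}

\subsection{Approximation by Dirichlet series}
We begin with two local lemmas. Let $\psi\in\tO(I)$ have growth $1$, and put
\[\nu_\psi(\theta)=\inf\{h_1(\psi-\alpha)(\theta)\mid\alpha\in\A_{\Lambda,\theta}\}.\]
By Lemma \ref{dir}, the infimum is unchanged if $\alpha$ runs only over finite sums.

\begin{lemma}\label{expansion}
The function $\nu_\psi$ is $1$-convex. If it is $-\infty$ at one point, there is a formal series $D(\psi)=\sum_{c\in\Lambda}a_ce^{cs}$ satisfying {\rm(D1)} on $I$ such that
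\begin{equation}\label{trunc}
h_1\Big(\psi-\sum_{\pr c\theta\geq-R}a_ce^{cs}\Big)(\theta)<-R\qquad(\theta\in I,\ R\in\R).
\end{equation}
This series is determined by \eqref{trunc} at any one $\theta$, and its exponents satisfy $\pr c\theta\leq h_1(\psi)(\theta)$.
\end{lemma}
\begin{proof}
For a finite set $\Sigma\subset\Lambda$, put $P_\Sigma=\prod_{c\in\Sigma}(\partial_s-c)$. We claim that
\begin{equation}\label{annih}
h_1(P_\Sigma\psi)(\theta)=\min_{\supp\alpha\subset\Sigma}h_1(\psi-\alpha)(\theta).
\end{equation}
The inequality $\leq$ holds because $P_\Sigma\alpha=0$. For the other one, we may assume $\Sigma\neq\emptyset$. By partial fractions, $\psi$ is a linear combination of the functions $\chi_c=P_{\Sigma\setminus\{c\}}\psi$, $c\in\Sigma$. Along the ray $\theta$,
\[\chi_c=b_ce^{cs}+e^{cs}\int e^{-cs}P_\Sigma\psi\,ds\qquad(b_c\in\C).\]
Here we integrate from infinity if $h_1(P_\Sigma\psi)(\theta)<\pr c\theta$, and from a finite point otherwise. In both cases the last term has indicator at most $h_1(P_\Sigma\psi)(\theta)$. This proves \eqref{annih}. Thus $\nu_\psi$ is the infimum of the downward directed family $h_1(P_\Sigma\psi)$, and it is $1$-convex.

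If $\nu_\psi$ is $-\infty$ at one point, it is therefore $-\infty$ on $I$. Given $c$ and $\theta$, choose a finite sum $\alpha$ with $h_1(\psi-\alpha)(\theta)<\pr c\theta$, and let $a_c$ be its coefficient of $e^{cs}$. By Lemma \ref{dir}, $a_c$ is independent of $\alpha$. The same $\alpha$ works near $\theta$, so $a_c$ is independent of $\theta\in I$. A single $\alpha$ with $h_1(\psi-\alpha)(\theta)<-R$ works for all $c$ with $\pr c\theta\geq-R$. This gives (D1), \eqref{trunc} and uniqueness. If $h_1(\psi)(\theta)<\pr c\theta$, we can take $\alpha=0$, so $a_c=0$.
\end{proof}

We call $D(\psi)$ the \emph{Dirichlet expansion} of $\psi$. By \eqref{trunc}, it is compatible with sums and products. If it satisfies (D2), then $D(\psi)\in\A_\Lambda(I)$ and $h_1(\psi-D(\psi))\equiv-\infty$.

Call $q\in\sI(I)$ \emph{reduced} if its coefficient of $s$ is not in $\Lambda\setminus\{0\}$. Then
\begin{equation}\label{reduced}
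\deg(q+cs)=\max(\deg q,1)\qquad(c\in\Lambda\setminus\{0\}).
\end{equation}

\begin{lemma}\label{local}
Let $q\in\sI(I)$ be reduced, and let $\rho\in\tO(I)$ be such that $e^q\rho$ is $k$-small. If $k>1$ and $\deg q\leq k$, assume that $\rho$ has growth $1$. Then
\[
H(\theta)=\inf\{h_k(e^q(\rho-\alpha))(\theta)\mid\alpha\in\A_{\Lambda,\theta},\ e^q\alpha\text{ is flat}\}
\]
is $k$-convex. Suppose that $H\equiv-\infty$. If $\deg q\leq k=1$, then $\rho$ has a Dirichlet expansion. In all other cases there is $\alpha\in\A_\Lambda(I)$ such that $e^q\alpha$ is flat and $h_k(e^q(\rho-\alpha))\equiv-\infty$.
\end{lemma}
\begin{proof}
We have $H<0$. We may allow all $\alpha$ for which $e^q\alpha$ has growth $k$, since any such $\alpha$ giving a negative value has $e^q\alpha$ flat.

Suppose that $\deg q>k$. By \eqref{reduced} and Lemma \ref{dir}, each allowed $\alpha$ has $h_k(e^q\alpha)=-\infty$. So $H=h_k(e^q\rho)$, and $\alpha=0$ works.

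Suppose that $\deg q\leq k$. The factor $e^q$ adds a function $\re(\kappa e^{\i k\theta})$ to every indicator. It remains to study $H_0(\theta)=\inf h_k(\rho-\alpha)(\theta)$, taken over the $\alpha$ of growth $k$.

If $k<1$, such an $\alpha$ is a constant plus a $1$-small series. Integration along rays, as for \eqref{annih}, gives $H_0=h_k(\partial_s\rho)$. If this is $-\infty$, take for $\alpha$ the limit of $\rho$ at infinity.

If $k=1$, then $H_0=\nu_\rho$, and Lemma \ref{expansion} applies.

If $k>1$, then $h_k(\rho-\alpha)\leq0$ for every $\alpha$, because $\rho$ has growth $1$. Either $H_0\equiv0$, or $h_k(\rho-\alpha)(\theta)<0$ for some $\theta$ and $\alpha$. In the second case $h_1(\rho-\alpha)(\theta)=-\infty$. By Lemma \ref{expansion}, $D(\rho)$ exists and equals $\alpha$. Hence $\alpha$ is unique, and it extends to a section of $\A_\Lambda(I)$. It follows that $H_0=h_k(\rho-\alpha)$ on all of $I$.
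\end{proof}

\subsection{Coordinates}
Assume the hypothesis of Theorem \ref{rigid}. Multiplying the vectors of an adapted basis by exponentials $e^{cs}$, $c\in\Lambda$, we can make its factors reduced. An approximation $y=\sum\alpha_ay_a$ of $v$ is moderate and not flat. By Lemma \ref{dir}, there is then an index $a$ such that $q_a=0$ and $\alpha_a$ is moderate with moderate inverse. So $y$ can replace $y_a$.

Hence, for a large integer $N$, we have the following data. Put $\eta=2\pi/N$, $\theta_j=j\eta$ and $I_j=(\theta_j-2\eta,\theta_j+2\eta)$ for $j\in\Z/N\Z$. On $I_j$ there is an adapted basis $(y_{ja})_{a=1}^n$ with reduced factors $q_{ja}$, such that $q_{j1}=0$ and $y_{j1}$ approximates $v$.

Any approximation is congruent, modulo flat sections, to a unit of $\A^{\leqslant0}$ times $y_{j1}$. By Lemma \ref{dir}(2), the approximations at a point of $I_j$ are therefore, up to units of $\A_\Lambda\cap\A^{\leqslant0}$, exactly the germs
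\begin{equation}\label{approx}
y_{j1}+\sum_{a\geq2}\alpha_ay_{ja},\qquad\alpha_a\in\A_\Lambda,\quad e^{q_{ja}}\alpha_a\text{ flat}.
\end{equation}
Likewise, $v$ is a unit of $\A^{\leqslant0}$ times $y_{j1}+\sum_{a\geq2}\rho_{ja}y_{ja}$, where $\rho_{ja}\in\tO(I_j)$ and $e^{q_{ja}}\rho_{ja}$ is flat.

On $I_j\cap I_l$ write $y_{lb}=\sum_ay_{ja}g_{ab}$, with $g_{ab}=g^{jl}_{ab}\in\A_\Lambda$. The functions $e^{q_{ja}-q_{lb}}g_{ab}$ are moderate. Moreover $g_{11}$ has a nonzero constant term, and $e^{q_{ja}}g_{a1}$ is flat for $a\geq2$. We have
\begin{equation}\label{trans}
\rho_{ja}=\frac{g_{a1}+\sum_{b\geq2}g_{ab}\rho_{lb}}{g_{11}+\sum_{b\geq2}g_{1b}\rho_{lb}},
\end{equation}
and the denominator tends to a nonzero constant.

Let a bar denote the image in $(E/Kv)\otimes\tO$. The vectors $e^{-q_{ja}}\bar y_{ja}$, $a\geq2$, form a basis of $(E/Kv)\otimes\A^{\leqslant0}$, and
\begin{equation}\label{bar}
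\bar y_{j1}=-\sum_{a\geq2}\rho_{ja}\bar y_{ja},\qquad
\bar y_{l1}-g_{11}\bar y_{j1}=\sum_{a\geq2}g_{a1}\bar y_{ja}.
\end{equation}

For $k\geq1$, put $B_j=\{a\geq2\mid\deg q_{ja}\leq k\}$. The other indices are negligible in \eqref{trans}:
\begin{equation}\label{decouple}
h_k(g_{ab}\rho_{lb})\equiv-\infty\qquad(a\in B_j\cup\{1\},\ b\notin B_l\cup\{1\}).
\end{equation}
Indeed, suppose that $g_{ab}\neq0$. The leading term of $q_{ja}-q_{lb}+cs$ is that of $-q_{lb}$, so $-q_{lb}<_\theta0$ by Lemma \ref{dir}. Hence $\rho_{lb}$ is $(\deg q_{lb})$-small, while $g_{ab}$ has growth $1$.

\subsection{Convergence of Dirichlet expansions}
\begin{proposition}\label{conv}
Let $k=1$. Suppose that all $\bar y_{j1}$ are $1$-small and that all $\rho_{ja}$ with $a\in B_j$ have Dirichlet expansions. Then these expansions satisfy {\rm(D2)}.
\end{proposition}
\begin{proof}
Let $\kappa_{ja}$ be the coefficient of $s$ in $q_{ja}$, and put
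\[V_j=\big(e^{\kappa_{ja}s}D(\rho_{ja})\big)_{a\in B_j}=\sum_{c\in\C}V_{j,c}e^{cs}.\]
By \eqref{bar} and Lemma \ref{expansion}, the exponents of $V_j$ satisfy $\pr c{\theta_j}<0$. For $l=j\pm1$, consider the matrix $(e^{(\kappa_{ja}-\kappa_{lb})s}g_{ab})$, with $a\in B_j\cup\{1\}$ and $b\in B_l\cup\{1\}$. Write it as $G^0+G^-$, where $G^0$ is the constant term. By Lemma \ref{dir}, the exponents of $G^-$ satisfy $\pr c{\theta_l}<0$. By (D1), there is $\delta>0$ such that all exponents of $V_l$ and $G^-$ satisfy $\pr c{\theta_l}\leq-\delta$, for all these $j,l$.

We have $G^0_{11}\neq0$. For $a\geq2$ we have $G^0_{a1}=0$, since $e^{q_{ja}}g_{a1}$ is $1$-small by \eqref{bar}. Clear the denominator in \eqref{trans}, take Dirichlet expansions using \eqref{decouple}, and divide again. We obtain
\begin{equation}\label{rec}
V_j=A^{jl}V_l+W^{jl}.
\end{equation}
Here $A^{jl}$ is a constant matrix. The entries of $W^{jl}$ are convergent power series in the entries of $G^-$ and $V_l$, with no constant term, whose linear terms involve only $G^-$.

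For $M>0$ and a series $U=\sum U_ce^{cs}$, put
\[\|U\|_{l,R}=\sum_{\pr c{\theta_l}\geq-R}|U_c|e^{M\pr c{\theta_l}}.\]
Let $X(R)=\max_l\|V_l\|_{l,R}$ and $\varepsilon=\max_{j,l}\|G^-\|_{l,\infty}$. Then $X(R)=0$ for $R<\delta$, and $\varepsilon\to0$ as $M\to\infty$. For a monomial of degree at least two in the entries of $G^-$ and $V_l$, the norm $\|\cdot\|_{l,R}$ is at most the product of the norms $\|\cdot\|_{l,R-\delta}$ of its factors. Therefore
\begin{equation}\label{West}
\|W^{jl}\|_{l,R}\leq C_1\big(\varepsilon+(\varepsilon+X(R-\delta))^2\big)
\end{equation}
whenever $\varepsilon+X(R-\delta)\leq1/C_1$. Here and below, constants are independent of $M$ and $R$.

Let $c$ be an exponent of $V_j$. The set where $\pr c\theta<0$ is a half-circle containing $\theta_j$. Move from $\theta_j$ away from its midpoint, through consecutive points $\theta_l$, until $\pr c{\theta_l}\geq0$. At every step $\pr c{\theta_l}\geq\pr c{\theta_j}$, and at the last step $V_{l,c}=0$. Iterating \eqref{rec} at most $N$ times gives
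\[
|V_{j,c}|\leq C_2\sum_{l:\,\pr c{\theta_l}\geq\pr c{\theta_j}}\big(|W^{l-1,l}_c|+|W^{l+1,l}_c|\big),
\]
with $C_2$ independent of $c$. Multiply by $e^{M\pr c{\theta_j}}$ and sum over the $c$ with $\pr c{\theta_j}\geq-R$. By \eqref{West}, there is $C\geq1$ such that
\[X(R)\leq C\big(\varepsilon+(\varepsilon+X(R-\delta))^2\big)\quad\text{if }\varepsilon+X(R-\delta)\leq1/C.\]
Choose $M$ with $C(1+2C)^2\varepsilon\leq1$. Induction in steps of $\delta$ gives $X(R)\leq2C\varepsilon$ for all $R$. Hence $\sum_c|V_{j,c}|e^{-M|c|}<\infty$.
\end{proof}

\subsection{Reduction of the order of growth}
\begin{proposition}\label{growth}
Let $k>1$. If all $\bar y_{j1}$ are $k$-small, then all $\rho_{ja}$ with $a\in B_j$ have growth $1$.
\end{proposition}
\begin{proof}
Throughout the proof, $a\in B_j$ and $b\in B_l$. Put $J_j=[\theta_{j-1},\theta_{j+1}]$ and $x_{ja}=-h_k(e^{q_{ja}})$, so that $x_{ja}''=-k^2x_{ja}$. By \eqref{bar}, there are $\tau,r_0>0$ such that
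\begin{equation}\label{apriori}
\log|\rho_{ja}|\leq(x_{ja}(\theta)-\tau)r^k\qquad(\theta\in J_j,\ r\geq r_0).
\end{equation}
If $g_{ab}\neq0$, then $x_{lb}\leq x_{ja}$ by Lemma \ref{dir}. Enlarge $r_0$ if necessary. By \eqref{trans} and \eqref{decouple}, on the ray $\theta=\theta_l$ with $l=j\pm1$ we have
\begin{equation}\label{edge}
|\rho_{ja}|\leq e^{Cr}\max\big(\{1\}\cup\{|\rho_{lb}|\mid x_{lb}(\theta_l)\leq x_{ja}(\theta_l)\}\big)\qquad(r\geq r_0).
\end{equation}

\emph{Step 1: the indicators $h_{ja}=h_k(\rho_{ja})$ are at most $0$ on $J_j$.}
We may assume that they are not all $-\infty$. For $0<t\leq1$, put
\[m(t)=\max_{j,a}\max_{J_j}(h_{ja}-tx_{ja}).\]
This function is continuous, and $m(1)\leq-\tau$. Suppose that $-t\tau<m(t)<0$, and let the maximum be attained at $(j,a,\theta)$. Since
\[h_{ja}-tx_{ja}=(1-t)h_{ja}+t(h_{ja}-x_{ja})\leq(1-t)h_{ja}-t\tau,\]
we have $h_{ja}(\theta)>0$. If $\theta$ is an endpoint $\theta_l$ of $J_j$, then \eqref{edge} gives $b$ with $h_{lb}(\theta)\geq h_{ja}(\theta)$ and $x_{lb}(\theta)\leq x_{ja}(\theta)$. So the maximum is also attained at the centre of $J_l$. In either case it is attained at an interior point, contrary to Lemma \ref{nomax}.

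Thus $m(t)/t$ avoids the interval $(-\tau,0)$. By continuity, $m(t)\leq-t\tau$ for all $t$. Letting $t\to0$ proves the claim.

\emph{Step 2: a bound of order one.}
Put $A'=(C+1)/\eta^2$, and choose $A$ with $A(k^2-1)\tau/2>A'(\eta^2+2)$. For $0<t\leq1$, $\theta\in J_j$ and $r\geq r_0$, define
\[
U_{ja}=\log|\rho_{ja}|-(tr^k+Ar)x_{ja}(\theta)-A'r(\theta-\theta_j)^2.
\]
Where $x_{ja}\leq\tau/2$, \eqref{apriori} gives $U_{ja}\leq-\tau r^k/2+Ar\max|x_{ja}|$. Hence there is $C_0\geq0$, independent of $t$, such that $U_{ja}\leq C_0$ wherever $x_{ja}\leq\tau/2$ or $r=r_0$. Where $x_{ja}\geq\tau/2$, Step 1 shows that $U_{ja}\to-\infty$ uniformly as $r\to\infty$, for each fixed $t$.

Suppose that the supremum of all the $U_{ja}$ exceeds $C_0$. It is then attained, for some $(j,a)$, at a point with $r>r_0$ and $x_{ja}>\tau/2$. The function $r^kx_{ja}$ is harmonic, so the Laplacian of $U_{ja}-\log|\rho_{ja}|$ near this point is
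\[
r^{-1}\Big(A(k^2-1)x_{ja}-A'\big((\theta-\theta_j)^2+2\big)\Big)>0.
\]
Thus $U_{ja}$ is strictly subharmonic there, and the point must lie on a boundary ray $\theta=\theta_l$, $l=j\pm1$. At such a point, \eqref{edge} and the choice of $A'$ give
\[U_{ja}\leq-r+\max\big(0,\max_bU_{lb}\big),\]
which contradicts maximality.

Hence $U_{ja}\leq C_0$ for all $t$. Letting $t\to0$ gives $\log|\rho_{ja}|\leq C'r$ over $J_j$. Every point of $I_j$ is interior to some $J_l$, so \eqref{trans} and \eqref{decouple} give growth $1$ on $I_j$.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}
\begin{proposition}\label{step}
Let $k>0$, and suppose that all $\bar y_{j1}$ are $k$-small. Then each $y_{j1}$ can be replaced by an approximation \eqref{approx} defined on $I_j$, in such a way that $h_k(\bar y_{j1})\equiv-\infty$.
\end{proposition}
\begin{proof}
Define a negative function on $S^1$ by
\[H(\theta)=\inf\{h_k(\bar y)(\theta)\mid y\in\sL_\theta\text{ approximates }v\}.\]
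By \eqref{bar}, the image of \eqref{approx} is $\sum_{a\geq2}(\alpha_a-\rho_{ja})\bar y_{ja}$. So on $I_j$ we have $H=\max_{a\geq2}H_{ja}$, where $H_{ja}$ is the function of Lemma \ref{local} for $(q_{ja},\rho_{ja})$. That lemma applies, by Proposition \ref{growth}. Hence $H$ is locally $k$-convex, and $H\equiv-\infty$ by Lemma \ref{nomax}.

Lemma \ref{local} now provides the required $\alpha_a\in\A_\Lambda(I_j)$, except when $k=1$ and $a\in B_j$. In that case all the expansions $D(\rho_{ja})$ exist. They converge by Proposition \ref{conv}, and we take $\alpha_a=D(\rho_{ja})$.
\end{proof}

\begin{lemma}\label{cochain}
If all $e^{q_{ja}}g^{jl}_{a1}$ with $a\geq2$ are $k$-small, then so are all $\bar y_{j1}$. If they all vanish, then so do all $\bar y_{j1}$.
\end{lemma}
\begin{proof}
Choose a complement $E''$ of $Kv$. Write $y_{j1}=w_j(v+\phi_j)$, where $w_j$ is a unit of $\A^{\leqslant0}$ and $\phi_j\in E''\otimes\A^{<0}$. Write
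\[y_{l1}-g_{11}y_{j1}=\sum_{a\geq2}g_{a1}y_{ja}=\epsilon'v+\epsilon'',\qquad\epsilon''\in E''\otimes\tO.\]
Then $w_l(\phi_l-\phi_j)=\epsilon''-\epsilon'\phi_j$. The first assertion follows from Theorem \ref{RS}, and the second from $H^0(S^1,\A^{<0})=0$.
\end{proof}

Let $k_1<\dots<k_p$ be the positive numbers among $1$ and the $\deg q_{ja}$, and put $k_{p+1}=\infty$. By \eqref{reduced}, every nonzero $q_{ja}+cs$ with $c\in\Lambda$ has one of the degrees $k_1,\dots,k_p$. We show by induction on $i$ that the $y_{j1}$ can be chosen so that
\begin{equation}\label{induct}
\deg(q_{ja}+cs)\geq k_i\qquad\text{for all }j,l,\ a\geq2,\ c\in\supp g^{jl}_{a1}.
\end{equation}
The functions $e^{q_{ja}+cs}$ in question are flat, so this holds for $i=1$.

Assume \eqref{induct} for some $i\leq p$. By Lemmas \ref{dir} and \ref{cochain}, the $\bar y_{j1}$ are $k_i$-small. Modify the $y_{j1}$ by Proposition \ref{step}; the factors $q_{ja}$ do not change. By \eqref{bar}, the new transition matrices satisfy $h_{k_i}(e^{q_{ja}}g_{a1})\equiv-\infty$ for $a\geq2$. By Lemma \ref{dir}, all the degrees in \eqref{induct} now exceed $k_i$. This completes the induction.

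For $i=p+1$ we get $g^{jl}_{a1}=0$ for all $a\geq2$. By Lemma \ref{cochain}, $y_{j1}=w_jv$. This proves Theorem \ref{rigid}.\qed

\section{A proof of Theorem \ref{main}}\label{S5}
\subsection{Global sections}
\begin{proposition}\label{sections}
If $\sL$ is a $\Lambda$-structure on $(E,\hn)$, then
\[H^0(S^1,\sL_{\leqslant0})=E\cap\widehat E^\Lambda.\]
\end{proposition}
\begin{proof}
A global section $v$ of $\sL_{\leqslant0}$ is moderate, so $v\in E$. Locally $F^{-1}v=\sum\alpha_ay^0_a$, with $e^{q_a}\alpha_a$ moderate. By Lemma \ref{dir}, this is a flat section plus a finite linear combination of sections $e^{cs}y^0_a$ with $c\in\Lambda$. Hence $\prod_{c\in\Sigma}(\nabla^0_{\partial_s}-c)F^{-1}v$ is flat for some finite set $\Sigma\subset\Lambda$. Taking expansions gives $v\in\widehat E^\Lambda$.

Conversely, let $v\in E\cap\widehat E^\Lambda$. Write $\widehat F^{-1}v=\sum v_c$, where $\nabla^0_{\partial_s}v_c=cv_c$ and $c\in\Lambda$. Each $v_c$ defines a formal morphism from the elementary connection $(K,d+c\,ds)$ to $E^0$. So $v_c\in E^0$ by Theorem \ref{HLT}, and $e^{-cs}v_c\in\sF$. Locally, $y=F(\sum v_c)$ is therefore a section of $\sL$, and $y-v$ is flat.

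Thus $(1,y)$ approximates $(1,v)\in K\oplus E$ in the adapted module $\A_\Lambda\oplus\sL$. By Theorem \ref{rigid}, locally $(u,uv)\in\A_\Lambda\oplus\sL$ for a unit $u$ of $\A^{\leqslant0}$. By Lemma \ref{dir}(2), $u$ is invertible in $\A_\Lambda$. Hence $v$ is a section of $\sL_{\leqslant0}$.
\end{proof}

\subsection{Uniqueness and full faithfulness}
Tensor products and contragredients of lifts are lifts. Hence tensor products and duals of $\Lambda$-structures are $\Lambda$-structures. In particular, for $\Lambda$-structures $\sL$ on $E$ and $\sL'$ on $E'$, the sheaf of $\A_\Lambda$-linear maps $\sL\to\sL'$ is a $\Lambda$-structure on $\Hom_K(E,E')$.

In adapted bases, a map $(f_{ab})$ is a moderate section if and only if all $e^{q'_a-q_b}f_{ab}$ are moderate. By \eqref{split}, this means that it preserves the filtrations. Proposition \ref{sections} gives
\[\Hom_{\Be}(\sL,\sL')=\Hom_{\dR}(E,E').\]
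Applied to the identity of $E$, this shows that any two $\Lambda$-structures on $(E,\hn)$ contain each other. This proves (1). It also shows that $\DR^\Lambda$ is a fully faithful functor, compatible with tensor products and duals.

\subsection{Essential surjectivity}\label{ess}
We follow the gluing argument of \cite[\S4.3]{Sh}. Let $\sL\in\Be_\Lambda$. Choose bases $(y_{ja})$ with factors $q_{ja}$, as in \eqref{split}, on a finite covering. After multiplying by exponentials $e^{cs}$, $c\in\Lambda$, we may assume that the coefficient of $s$ in each $q_{ja}$ lies in $T$. Then $q_{ja}-q_{lb}+cs=0$, with $c\in\Lambda$, forces $c=0$.

By Lemma \ref{dir}, each transition matrix is uniquely a sum $g^0+g^-$ of the following kind. The matrix $g^0$ is constant, with $g^0_{ab}=0$ unless $q_{ja}=q_{lb}$, and the functions $e^{q_{ja}-q_{lb}}g^-_{ab}$ are flat. The map $g\mapsto g^0$ is multiplicative. So the matrices $g^0$ define an $\sI$-graded local system $\sF$, with local bases $(y^0_{ja})$. Let $E^0$ be the elementary connection given by Theorem \ref{HLT}.

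Define local isomorphisms $\sigma_j\colon\sL\to\A_\Lambda\cdot\sF$ by $y_{ja}\mapsto y^0_{ja}$. The maps $\sigma_j\sigma_l^{-1}$ extend to automorphisms of $E^0\otimes\tO$ which differ from the identity by flat terms. By Theorem \ref{MS}, after a refinement $\sigma_j\sigma_l^{-1}=F_j^{-1}F_l$, where the $F_j$ have a common expansion $\widehat F$. The maps $F_j\sigma_j$ glue. They give a filtered isomorphism from $\sL$ onto a $\Lambda$-structure on the normalized pair $(E^0,\widehat F\nabla^0\widehat F^{-1})$. Thus $\DR^\Lambda$ is an equivalence.

\subsection{Subobjects and quotients}
Let $E'\subset E$ be as in (3), of dimension $m>0$, and let $\sL$ be the $\Lambda$-structure of $E$. By Theorem \ref{HLT}, $\widehat F^{-1}\widehat E'$ is the completion of an elementary subconnection $E'^0\subset E^0$. Locally, choose a homogeneous basis $(y^0_a)$ of $\sF$ whose first $m$ vectors span the horizontal sections of $E'^0$. Put $y_a=F(y^0_a)$, for a lift $F$ defining $\sL$.

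The sum $q=q_1+\dots+q_m$ is the exponential factor of $\bigwedge^mE'^0$, so it is single-valued. Hence $e^{-q}\bigwedge^m\sL$ is an adapted submodule of $\bigwedge^mE\otimes\tO$. Let $v$ generate $\bigwedge^mE'$. Since $\bigwedge^m\widehat F$ maps $\bigwedge^m\widehat E'^0$ onto $\widehat Kv$, the section $e^{-q}y_1\wedge\dots\wedge y_m$ approximates $v$.

Apply Theorem \ref{rigid} and the description \eqref{approx}, which does not require reduced factors. Locally, $\tO v$ has a generator
\[
y_1\wedge\dots\wedge y_m+\sum_{J\neq\{1,\dots,m\}}\alpha_Jy_J,\qquad\alpha_J\in\A_\Lambda,\quad e^{q_J-q}\alpha_J\text{ flat},
\]
where $y_J=\bigwedge_{a\in J}y_a$ and $q_J=\sum_{a\in J}q_a$. The $\alpha_J$ are Pl\"ucker coordinates of $E'\otimes\tO$. This module therefore has a basis
\[y'_b=y_b+\sum_{a>m}\alpha_{ab}y_a\qquad(b\leq m),\]
where $\alpha_{ab}=\pm\alpha_J$ for $J=(\{1,\dots,m\}\setminus\{b\})\cup\{a\}$. In particular, $e^{q_a-q_b}\alpha_{ab}$ is flat.

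Define $F'$ by $y^0_b\mapsto y'_b$ for $b\leq m$ and $y^0_a\mapsto y_a$ for $a>m$. Then $F'-F$ is flat, so $F'$ is a lift, and it also defines $\sL$. It maps $E'^0\otimes\A$ onto $E'\otimes\A$, and so induces lifts for $E'$ and $E/E'$. Hence $\sL\cap(E'\otimes\tO)$ and the image of $\sL$ in $(E/E')\otimes\tO$ are $\Lambda$-structures. This proves (3).

Finally, by \S\ref{ess} and full faithfulness, $\dR_\Lambda$ is equivalent to its full subcategory of normalized objects. The latter is a full subcategory of the abelian category of all pairs and horizontal $K$-linear maps. It is closed under direct sums and, by (3), under kernels and cokernels. Thus $\dR_\Lambda$ and $\Be_\Lambda$ are abelian, and Theorem \ref{main} is proved.\qed

\section{An example}\label{S6}
The Gamma function is the basic example in \cite{KS,Sh}. The Beta function already leads to non-discrete periods.

Put $\Phi(x)=(2\pi)^{-1/2}x^{1/2-x}e^x\Gamma(x)$ for $|\arg x|<\pi$. By Stirling's formula, $\Phi(x)$ and $\Phi(-x)^{-1}$ have the same asymptotic expansion. The reflection formula gives
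\[\Phi(x)\Phi(-x)=(1-e^{\pm2\pi\i x})^{-1}\qquad(\pm\operatorname{Im}x>0).\]
Let $\lambda_1,\lambda_2>0$. The $1$-form $-\lambda_1dx/x-\lambda_2dx/(x-1)$ on $\mathbb{P}^1$ has period group $\Lambda=2\pi\i(\Z\lambda_1+\Z\lambda_2)$. The associated integral
\[\int_0^1x^{\lambda_1s-1}(1-x)^{\lambda_2s-1}dx\]
is, up to a factor $bs^{-1/2}e^{\kappa s}$ with $b,\kappa$ constant, equal to
\[F_+(s)=\frac{\Phi(\lambda_1s)\Phi(\lambda_2s)}{\Phi((\lambda_1+\lambda_2)s)}.\]
The functions $F_+(s)$ and $F_-(s)=F_+(-s)^{-1}$ have the same expansion. On the half-plane $\pm\operatorname{Im}s>0$, with $u_j=e^{\pm2\pi\i\lambda_js}$, we have
\[\frac{F_+}{F_-}=\frac{1-u_1u_2}{(1-u_1)(1-u_2)}=1+\sum_{n\geq1}(u_1^n+u_2^n).\]
This is a unit of $\A_\Lambda$. Hence the functions $s^{-1/2}e^{\kappa s}F_\pm$ generate a $\Lambda$-structure of rank one. When $\lambda_1/\lambda_2$ is irrational, the exponents of $F_+/F_-$ lie in no discrete subgroup of $\C$, so the support property fails.

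\end{document}
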